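\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cU{{\mathcal U}}
\newcommand\Ex{{\mathbb E}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\but}{bf}
\DeclareMathOperator{\rd}{rd}

\title{The minimum number of butterflies in a family of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A butterfly consists of four distinct sets $A,B,C,D$ with $A\cup B\subseteq C\cap D$. We prove that for all $n\ge5$ and all $E\ge 0$, a family of subsets of $[n]$ with $E$ more members than the two middle levels contains at least $E(\lceil n/2\rceil+1)\binom{\lceil n/2\rceil}{2}$ butterflies, and we find all cases of equality. This settles a conjecture of Patk\'os, who proved the bound for $E\le n/100$ and its asymptotic form for $E=2^{o(n)}$. We also determine the minimum number of butterflies up to an absolute constant factor for every family size. For sizes up to $(1-e^{-o(n)})2^n$ we determine it asymptotically, apart from one short window in each level.
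\end{abstract}

\section{Introduction}

Once an extremal problem is solved, one may ask how many forbidden configurations must appear when the extremal size is exceeded. Such \textit{supersaturation} questions go back to Rademacher and Erd\H os \cite{E2}, who counted triangles in graphs with slightly more than $n^2/4$ edges.

In the Boolean lattice the basic configuration is the chain. Write $b_i=\binom ni$ and $N=b_{\lfloor n/2\rfloor}$, and let $\Sigma(n,t)$ be the sum of the $t$ largest of $b_0,\dots,b_n$. By the theorems of Sperner \cite{S} and Erd\H os \cite{E1}, a family $\cF\subseteq2^{[n]}$ with more than $\Sigma(n,t)$ members contains a chain of $t+1$ sets. Kleitman \cite{Kl} showed that, for any given family size, the number of 2-chains is minimized by taking sets as close to the middle as possible. After progress in \cite{DGS,DGKS}, Samotij \cite{Sa} proved the same for chains of every length.

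Less precise results are available for other posets. Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} treated several classes of posets in families that exceed the extremal size by a constant multiple of $N$. Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY} found, for every tree poset, the order of magnitude of the number of copies forced in families of size $(t+\eps)N$, with $t$ and $\eps$ fixed. Ai, Liu and Song \cite{ALS} studied graded posets of height $h$ inside the $h$ middle levels.

This paper is about the \textit{butterfly}: four distinct sets $A,B,C,D$ with $A,B\subset C,D$. We call $A,B$ its lower sets and $C,D$ its upper sets. Let $\but(\cF)$ be the number of four-element subfamilies of $\cF$ that form a butterfly, and let $\but(n,M)$ be the minimum of $\but(\cF)$ over all $\cF\subseteq2^{[n]}$ of size $M$. De Bonis, Katona and Swanepoel \cite{DKS} proved that for $n\ge3$ the largest butterfly-free families have size $\Sigma(n,2)$. Throughout we write
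\[
k=\lceil n/2\rceil,\qquad f(n)=(k+1)\binom k2 .
\]

\begin{theorem}[Patk\'os \cite{P}]\label{thm:patkos}
If $n$ is large and $E\le n/100$, then $\but(n,\Sigma(n,2)+E)=Ef(n)$. If $\log E=o(n)$, then $\but(n,\Sigma(n,2)+E)=(1+o(1))Ef(n)$.
\end{theorem}

Call $\cE\subseteq\binom{[n]}i$ a \textit{code} if any two of its members share at most $i-2$ elements, and let $K(n,i)$ be the largest size of such a code. Graham and Sloane \cite{GS} showed that $K(n,i)\ge b_i/n$. Patk\'os conjectured that for large $n$ the exact formula of Theorem~\ref{thm:patkos} holds for all $E\le K(n,k+1)$. The conjecture is based on his construction, which is part (a) below, and part (b) with $\cE'=\emptyset$.

\begin{prop}\label{prop:constr}
Let $n\ge5$. Each of the following families $\cF$ contains exactly $(|\cF|-\Sigma(n,2))f(n)$ butterflies.

(a) For even $n$: the family $\binom{[n]}{k-1}\cup\binom{[n]}k\cup\cE$, where $\cE\subseteq\binom{[n]}{k+1}$ is a code, and the family of complements of its members.

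(b) For odd $n$: the family $\cE'\cup\binom{[n]}{k-1}\cup\binom{[n]}k\cup\cE$, where $\cE'\subseteq\binom{[n]}{k-2}$ and $\cE\subseteq\binom{[n]}{k+1}$ are codes and no member of $\cE'$ is contained in a member of $\cE$.

(c) For even $n$ and $x\in[n]$: the family of all $k$-sets, all $(k+1)$-sets containing $x$, and all $(k-1)$-sets avoiding $x$. Its size is $\Sigma(n,2)+N/(k+1)$.
\end{prop}

\begin{proof}
In (a) and (b) the two full levels contain no butterfly. A set $G\in\cE$ forms a butterfly with three of their members exactly when these are a $k$-subset $D$ of $G$ and two $(k-1)$-subsets of $D$. This gives $f(n)$ butterflies, and the same holds for $G\in\cE'$ by symmetry. Two members of $\cE$ have at most one member of $\cF$ below both, and dually for $\cE'$. Hence no butterfly contains two members of $\cE\cup\cE'$.

In (c) the size is $2N=\Sigma(n,2)+N/(k+1)$. Every $k$-set has $k$ members on one side of it and one on the other. For a butterfly in $\cF$ the set $X=A\cup B=C\cap D$ has size $k$. It cannot have two members on each side, so it belongs to the butterfly. Each $k$-set arises from $\binom k2$ butterflies, and $N\binom k2=f(n)N/(k+1)$.
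\end{proof}

Our main result removes every restriction on $E$ and shows that this list is complete.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $E\ge0$. Every family $\cF\subseteq2^{[n]}$ of size $\Sigma(n,2)+E$ contains at least $Ef(n)$ butterflies. Equality holds if and only if $\cF$ is one of the families of Proposition~\ref{prop:constr}.
\end{theorem}

\begin{corollary}\label{cor:conj}
If $n\ge5$ and $0\le E\le K(n,k+1)$, then $\but(n,\Sigma(n,2)+E)=Ef(n)$. For even $n$, this equality holds for exactly one further value, $E=N/(k+1)$.
\end{corollary}

The further value does lie outside the conjectured range. A $(k+2)$-set contains at most one member of a code in $\binom{[n]}{k+1}$, so $K(2k,k+1)\le b_{k+2}/(k-1)=\frac k{k+2}\cdot\frac N{k+1}$. At this value no extremal family contains two full levels.

For larger $E$ the minimum is no longer linear. Given $\Sigma(n,2)\le M\le2^n$, write
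\[
M=\Sigma(n,t)+\eps W,\qquad\text{where } 2\le t\le n,\quad W=\Sigma(n,t+1)-\Sigma(n,t),\quad 0\le\eps\le1 .
\]
Let $\beta_t$ be the number of butterflies in $t$ middle levels. Let $\rd(n,M)$ be the expected number of butterflies in $t$ middle levels together with $\eps W$ sets chosen uniformly at random from the next largest level. Clearly $\but(n,M)\le\rd(n,M)$.

\begin{theorem}\label{thm:large}
(a) If $t=o(n)$ and $\eps n/t\to\infty$, then both $\but(n,M)$ and $\rd(n,M)$ are $(1+o(1))\eps^2\beta_{t+1}$.

(b) If $3\le t=o(n)$ and $\eps n/t\to0$, then both are $(1+o(1))\beta_t$.

(c) There is an absolute constant $c>0$ such that $\but(n,M)\ge c\cdot\rd(n,M)$ for all $n\ge5$ and all $\Sigma(n,2)\le M\le2^n$.
\end{theorem}

For fixed $t$ we will see that
\begin{equation}\label{eq:fixedt}
\beta_{t+1}=(1+o(1))\,\frac{\binom{2t}t-2}{4\,(t!)^2}\Big(\frac n2\Big)^{2t}N .
\end{equation}
In particular, for $0\le E\le b_{k+1}$ the minimum $\but(n,\Sigma(n,2)+E)$ has order $n^3E+n^4E^2/N$, and it equals $(1+o(1))n^4E^2/(64N)$ when $nE/N\to\infty$.

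Section 2 contains the inequality on which both theorems rest. Theorem~\ref{thm:main} is proved in Section 3 and Theorem~\ref{thm:large} in Section 4. Section 5 describes what remains open.

\section{A LYM-type inequality}

We use Lubell's random chain \cite{Lu} and look at the first and last members of the family on it, as in the partition method of Griggs, Li and Lu \cite{GLL}. A related inequality for butterfly-free families appears in \cite{P}.

From now on, \textit{the chain} is a uniformly random maximal chain $Z_0\subset\dots\subset Z_n$ of $2^{[n]}$, and a \textit{member} is a member of $\cF$. Given $Z_m=X$, the parts of the chain below and above $X$ are independent and uniform. For $\theta\ge0$ let $\cF_\theta=\{F\in\cF:b_{|F|}>\theta\}$.

Fix $1\le j<t\le n$, and let $\Theta$ be the $t$-th largest of $b_0,\dots,b_n$, counted with multiplicity. Given that the chain passes through the $m$-set $X$, let $u_\theta(X)$ be the probability that it contains a set of $\cF_\theta$ of size at most $m-j$. Let $v_\theta(X)$ be the probability that it contains one of size at least $m+t-j$. Put
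\[
e(X)=\frac1{b_m}\int_0^{\min(\Theta,b_m)}\big(u_\theta(X)+v_\theta(X)-1\big)\,d\theta .
\]

\begin{lemma}\label{lem:lym}
Every $\cF\subseteq2^{[n]}$ satisfies $|\cF|-\Sigma(n,t)\le\sum_{X\in\cF}e(X)$. Suppose that $t=2$ and equality holds. If $n$ is even, then $\binom{[n]}k\subseteq\cF$. If $n$ is odd, then $\cF$ has a member of size $k-1$ or $k$.
\end{lemma}

\begin{proof}
Let $\lambda_\theta=\sum_{X\in\cF_\theta}1/b_{|X|}$ and $L_\theta=|\{i:b_i>\theta\}|$. Then
\[
|\cF|=\int_0^\infty\lambda_\theta\,d\theta,\qquad \Sigma(n,t)=\int_0^\infty\min(t,L_\theta)\,d\theta .
\]
We have $L_\theta\ge t$ for $\theta<\Theta$, and $\lambda_\theta\le L_\theta<t$ for $\theta\ge\Theta$. So $|\cF|-\Sigma(n,t)\le\int_0^\Theta(\lambda_\theta-t)\,d\theta$.

Among the sets of $\cF_\theta$ on a given maximal chain, at most $j$ have no other one at least $j$ levels below them, and at most $t-j$ have no other one at least $t-j$ levels above them. Taking expectations gives $\sum_{X\in\cF_\theta}(2-u_\theta-v_\theta)/b_{|X|}\le t$, that is,
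\begin{equation}\label{eq:theta}
\lambda_\theta-t\le\sum_{X\in\cF_\theta}\frac{u_\theta(X)+v_\theta(X)-1}{b_{|X|}} .
\end{equation}
Integration over $\theta<\Theta$ proves the inequality.

Let $t=2$, so that $\Theta=b_{k-1}$. For even $n$, equality requires $\lambda_\theta=L_\theta=1$ for $b_{k-1}<\theta<b_k$. For odd $n$, it requires $\cF_\theta\ne\emptyset$ for $b_{k+1}<\theta<b_k$, as otherwise \eqref{eq:theta} is strict.
\end{proof}

\section{Proof of the main result}

In this section $n\ge5$, $t=2$ and $j=1$. We count only butterflies that contain a 3-chain. These are the copies of the posets $Y$ and $Y'$, whose exclusion already forces $|\cF|\le\Sigma(n,2)$ by a theorem of Methuku and Tompkins \cite{MT}.

For a family $\cA$, let $\pi(\cA)$ be the number of its incomparable pairs plus half the number of its comparable pairs. For a member $X$, let $\cD$ and $\cU$ be the families of members strictly below and strictly above $X$, and put
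\[
w(X)=|\cU|\,\pi(\cD)+|\cD|\,\pi(\cU).
\]
A 4-chain contributes $1/2$ to $w$ at each of its two inner sets. Any other butterfly with a 3-chain contributes $1$ at a single set. Hence
\begin{equation}\label{eq:w}
\but(\cF)\ge\sum_{X\in\cF}w(X).
\end{equation}

Call a member $X$ of size $k$ \textit{low} if all its $(k-1)$-subsets are members and one of the following holds: either $\cU=\emptyset$, or $\cU$ consists of one $(k+1)$-set and $|\cD|=k$. For even $n$, call $X$ \textit{high} if its complement is low in the family of complements.

\begin{lemma}\label{lem:local}
Every member $X$ satisfies $w(X)\ge f(n)e(X)$. If equality holds and $|X|\ge n/2$, then either $|X|>k$ and $\cU=\emptyset$, or $X$ is low, or $n$ is even and $X$ is high.
\end{lemma}

\begin{proof}
By taking complements we may assume $m=|X|\ge n/2$, so $m\ge k\ge3$. If $m=n$, then $e(X)\le0=w(X)$ and we are done. Let $m<n$.

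Call $X$ \textit{special} if $m=n-1$ or $(n,m)=(6,4)$. For special $X$ put $d^-=|\cD|$ and $d^+=|\cU|$. Otherwise let $d^-$ and $d^+$ count the sets of $\cD$ and $\cU$, with weight $1$ for those of size $m\pm1$ and weight $1/2$ for all others. We first show that
\begin{equation}\label{eq:s}
(m+1)e(X)\le s:=\min(d^-,m)+\min(d^+,m)-m .
\end{equation}

Let $b^*=\min(b_{k-1},b_m)$, and note that $b^*/b_m\ge m/(m+1)$. By the union bound,
\[
\frac1{b_m}\int_0^{b^*}v_\theta\,d\theta\le\sum_{C\in\cU}\frac{b_{|C|}}{b_m\binom{n-m}{|C|-m}}=\sum_{C\in\cU}\binom{|C|}m^{-1}\le\frac{d^+}{m+1}.
\]
Since $v_\theta=0$ for $\theta\ge b_{m+1}$, the left-hand side is also at most $b_{m+1}/b_m\le m/(m+1)$. Similarly,
\[
\frac1{b^*}\int_0^{b^*}u_\theta\,d\theta\le\sum_{A\in\cD}\min\Big(1,\frac{b_{|A|}}{b^*}\Big)\binom m{|A|}^{-1}.
\]
Each term is at most $1/m$; for $A=\emptyset$ this uses $b^*\ge n$. If $X$ is not special and $|A|\le m-2$, then the term is at most $1/(2m)$. Indeed, for $|A|\le1$ this follows from $b^*\ge\binom n2\ge2n$. For $|A|\ge2$ and $m\ge5$ it follows from $\binom m{|A|}\ge2m$. The remaining case is $|A|=2$, $m=4$, $n\in\{7,8\}$, where the term is $1/10$ or $1/12$. Therefore
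\[
\frac1{b_m}\int_0^{b^*}(1-u_\theta)\,d\theta\ge\frac m{m+1}\Big(1-\frac{\min(d^-,m)}m\Big),
\]
and \eqref{eq:s} follows.

\medskip
\textsc{Case I.} $e(X)\le0$.

The inequality is trivial, and equality means $w(X)=e(X)=0$. If $\cU=\emptyset$, then $u_\theta=1$ for almost all $\theta<b^*$. When $m=k$, taking $\theta$ close to $b_{k-1}$ shows that $X$ is low.

If $\cU\ne\emptyset$, then $w(X)=0$ gives $\cD=\emptyset$ or $|\cD|=|\cU|=1$. The latter is impossible, because it gives $s\le2-m<0$. So $\cD=\emptyset$ and $v_\theta=1$ for almost all $\theta<b^*$. This requires $b_{m+1}\ge b^*$, so $n=2k$ and $m=k$. Taking $\theta$ close to $b_{k+1}$ shows that $X$ is high.

\medskip
\textsc{Case II.} $e(X)>0$ and $X$ is not special.

Suppose that $\cD$ has $p$ sets of size $m-1$ and $q$ other sets. The former are pairwise incomparable, so
\begin{equation}\label{eq:pi}
\pi(\cD)\ge\binom p2+\frac{pq}2+\frac12\binom q2=\binom{d^-}2+\frac{q^2}8 .
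\end{equation}
The same holds for $\cU$. Thus $w(X)\ge\frac12d^-d^+(d^-+d^+-2)$. We claim that $w(X)\ge s\binom m2$. Note that $s$ is a positive multiple of $1/2$.

If $s\ge1$, then $d^-d^+\ge ms$, because the product of two numbers in $[0,m]$ with sum $m+s$ is at least $ms$. Also $d^-+d^+-2\ge m-1$. This proves the claim, with equality only if $\{d^-,d^+\}=\{1,m\}$.

If $s=1/2$, the claim holds strictly. Indeed, if one of $d^\pm$ equals $1/2$, then the other is at least $m$, and \eqref{eq:pi} gives $w(X)\ge\binom m2$. Otherwise both are at least $1$, so $d^-d^+\ge m-\frac12$ and $w(X)\ge\frac12(m-\frac12)(m-\frac32)>\frac12\binom m2$.

By \eqref{eq:s} we obtain $w(X)\ge(m+1)\binom m2e(X)\ge f(n)e(X)$. Equality forces $m=k$, $\{d^-,d^+\}=\{1,k\}$ and $w(X)=\binom k2$. If $d^-=k$, then \eqref{eq:pi} gives $|\cU|=1$ and $q=0$, so $X$ is low. If $d^+=k$, the same argument shows that $\cD$ is one $(k-1)$-set and $\cU$ consists of $k$ sets of size $k+1$. Then $n=2k$ and $X$ is high.

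\medskip
\textsc{Case III.} $e(X)>0$ and $X$ is special.

Now $s\ge1$, $\pi(\cD)\ge\frac12\binom{d^-}2$ and $\pi(\cU)\ge\frac12\binom{d^+}2$. As in Case II, $w(X)\ge\frac12(m+1)\binom m2e(X)$. Since $m\ge2k-2$ and $k\ge3$, we have $(m+1)\binom m2>2f(n)$, so the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:w} and Lemmas~\ref{lem:local} and~\ref{lem:lym},
\[
\but(\cF)\ge\sum_{X\in\cF}w(X)\ge f(n)\sum_{X\in\cF}e(X)\ge Ef(n).
\]
Suppose that $\but(\cF)=Ef(n)$. Then equality holds in Lemma~\ref{lem:lym}, and in Lemma~\ref{lem:local} for every member. The same is true for the family of complements.

\medskip
\textsc{Case I.} $n$ is odd.

Every member of size $k$ is low, so all its $(k-1)$-subsets are members. Dually, all $k$-supersets of a member of size $k-1$ are members. The containment graph on these two levels is connected and contains a member, so both levels lie in $\cF$.

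As every $k$-set is low, the members of size greater than $k$ form a code $\cE\subseteq\binom{[n]}{k+1}$, and they contain no member of size less than $k-1$. Dually, the members of size less than $k-1$ form a code $\cE'\subseteq\binom{[n]}{k-2}$. So $\cF$ is as in Proposition~\ref{prop:constr}(b).

\medskip
\textsc{Case II.} $n$ is even.

Every $k$-set is a member, and it is either low or high. Suppose that a member $F$ has size at least $k+2$. A $k$-subset of $F$ is not low, so it is high. Hence some member of size $k+1$ lies below $F$, contrary to Lemma~\ref{lem:local}. By symmetry, all members have size $k-1$, $k$ or $k+1$. If all $k$-sets are low, or all are high, then $\cF$ is as in Proposition~\ref{prop:constr}(a).

Otherwise, call two $k$-sets \textit{adjacent} if they share $k-1$ elements. Some low set is adjacent to a high set. Let $x$ be the element that lies in the high set only. Say that a low set is \textit{marked} if it avoids $x$ and is adjacent to a high set containing $x$.

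Let $X$ be marked and let $X'$ be such a high set. Then $X\cup\{x\}$ is the only member above $X$, and $X\cap X'$ is the only member below $X'$. Let $X''\ne X'$ be adjacent to $X$. If $x\in X''$, then $X'\cap X''$ is a $(k-1)$-set outside $\cF$, so $X''$ is high. If $x\notin X''$, then $X\cup X''\notin\cF$, so $X''$ is low. In this case $X''$ is marked, being adjacent to the high set $(X\cap X'')\cup\{x\}$.

By connectivity, all $k$-sets avoiding $x$ are marked, and so all $k$-sets containing $x$ are high. Hence $\cF$ is as in Proposition~\ref{prop:constr}(c).
\end{proof}

\section{Larger families}

Put $\tau=t/n$ and $l_0=\lceil(n-t)/2\rceil$. We take $l_0,\dots,l_0+t-1$ as the $t$ middle levels. The next level is $l_0+t$, and $W=b_{l_0+t}$. For $0\le l\le n-t$ let
\[
\gamma_l=\min(b_l,b_{l+t})/W\le1 .
\]
The numbers $\gamma_lW$ are the sizes of the levels other than the $t$ middle ones. On each side they decrease with ratio at most $(n-t)/(n+t)$, so
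\begin{equation}\label{eq:mass}
\sum_l\gamma_l\le2/\tau .
\end{equation}

Each butterfly gives four \textit{ordered butterflies} $(A,B,C,D)$. One with $|A|=|B|=l$ and $|C|=|D|=l+t$ has \textit{type} $\sigma=(j,j')$ if $|A\cup B|=l+j$ and $|C\cap D|=l+t-j'$. Here $j,j'\ge1$ and $j+j'\le t$. The number of these in $2^{[n]}$ is
\begin{equation}\label{eq:T}
T_\sigma(l)=\frac{n!}{(l-j)!\,(j!)^2\,(t-j-j')!\,(j'!)^2\,(n-l-t-j')!}.
\end{equation}
Let $T=\sum_\sigma T_\sigma(l_0)$. We begin with three counting lemmas.

\begin{lemma}\label{lem:upper}
If $t=o(n)$, then $4\beta_{t+1}=(1+O(\tau))T$, $\beta_t=O(\tau^2)T$, and
\[
\rd(n,M)\le\beta_t+O(\eps\tau)T+(1+O(\tau))\eps^2T/4 .
\]
\end{lemma}

\begin{proof}
Consider ordered butterflies in levels $l_0,\dots,l_0+t$ with four prescribed sizes. If $|A|>l_0$, we can delete an element of $A$ in at least $n/3$ ways and keep a butterfly, and each result arises at most $t$ times. The same holds for $B$, and dually for $C$ and $D$. So at most $(3\tau)^iT$ ordered butterflies have a given size vector at $\ell_1$-distance $i$ from $(l_0,l_0,l_0+t,l_0+t)$.

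Hence the numbers of ordered butterflies with two, one and no sets in level $l_0+t$ are $(1+O(\tau))T$, $O(\tau)T$ and $O(\tau^2)T$. They appear in the random family with probability at most $\eps^2$, $\eps$ and $1$, respectively.
\end{proof}

For fixed $t$, formula \eqref{eq:T} gives $T_\sigma(l_0)=(1+o(1))N(n/2)^{t+j+j'}/\big((j!)^2(j'!)^2(t-j-j')!\big)$. Summing over $j+j'=t$ proves \eqref{eq:fixedt}.

\begin{lemma}\label{lem:growth}
Uniformly for $10\le t\le n$ we have $\beta_{t+1}=O(\tau^{-2})\beta_t$.
\end{lemma}

\begin{proof}
An ordered butterfly splits $[n]$ into seven parts:
\[
A\cap B,\quad A\setminus B,\quad B\setminus A,\quad (C\cap D)\setminus(A\cup B),\quad C\setminus D,\quad D\setminus C,\quad [n]\setminus(C\cup D).
\]
Call the vector of their sizes its \textit{profile}. The number of ordered butterflies with a given profile is a multinomial coefficient. Moving one element out of a part of size at least $t/5\ge2$ keeps the four sets distinct, and decreases this coefficient by a factor of at most $5/\tau$.

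Take a profile in levels $l_0,\dots,l_0+t$ that uses the top level. By symmetry let $|C|=l_0+t$ and $|B|\le|A|$. Choose the largest part inside $C\setminus B$ if $|B|=l_0$, and the largest part inside $C$ otherwise. It has size at least $t/5$. Move one of its elements to $[n]\setminus(C\cup D)$. If the chosen part is $C\setminus D$ and $|D|=|C|$, do the same with $D\setminus C$. If it is $A\setminus B$ and $|A|=l_0$, also move an element from $B\setminus A$ to $A\cap B$. In both cases the second part used is as large as the first.

After these at most two moves, the profile lies in levels $l_0,\dots,l_0+t-1$. Each profile is obtained in $O(1)$ ways, and the lemma follows.
\end{proof}

The third lemma is a standard averaging argument for disjoint pairs. Write $D_i(m)=\binom mi\binom{m-i}i$.

\begin{lemma}\label{lem:pairs}
Let $|X|=m$, $1\le i\le\Delta\le m/3$ and $q=\lfloor m/\Delta\rfloor$. Let $\cA\subseteq2^X$ satisfy $i\le|X\setminus A|\le\Delta$ for all $A\in\cA$. If a random maximal chain of $2^X$ meets $\cA$ with probability $p$, then at least $(p^2-p/q)D_i(m)$ ordered pairs from $\cA$ have union $X$.
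\end{lemma}

\begin{proof}
We may assume $pq\ge1$. Order $X$ at random and take $q$ disjoint blocks of $\Delta$ consecutive elements. A block \textit{succeeds} if deleting one of its initial segments from $X$ gives a set in $\cA$. The number $S$ of successful blocks has mean $qp$, so $\Ex S(S-1)\ge q^2p^2-qp$. By symmetry, the first two blocks both succeed with probability at least $p^2-p/q$.

In that event they produce a pair from $\cA$ with union $X$. A given pair whose complements in $X$ have sizes $i_1,i_2$ is produced with probability $1/\big(\binom m{i_1}\binom{m-i_1}{i_2}\big)\le1/D_i(m)$.
\end{proof}

The core of Theorem~\ref{thm:large} is the following lower bound. Lemma~\ref{lem:lym} provides sets that see many members far below and far above them. We show that, unless there are too many butterflies, essentially one such set lies on the chain. The Cauchy--Schwarz inequality then gives the sharp constant.

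\begin{theorem}\label{thm:lower}
If $2\le t=o(n)$, $\eps/\tau\to\infty$ and $|\cF|=\Sigma(n,t)+\eps W$, then $4\but(\cF)\ge(1-o(1))\eps^2T$.
\end{theorem}

\begin{proof}
Fix $0<\eta<1/10$ and put $\delta=\eta/20$. We show that $4\but(\cF)\ge(1-O(\eta))\eps^2T$ for large $n$. Constants in $O(\eta)$ are absolute, while the other asymptotic notation may depend on $\eta$. We may assume $4\but(\cF)\le\eps^2T$.

Call $[n/2-\delta n,\,n/2+\delta n]$ the \textit{band}, and delete all members whose size is outside it. At most $2e^{-2\delta^2n}2^n=o(\eps W)$ sets are lost, since $W=2^{n-o(n)}$ and $\eps\ge1/n$. From now on $l$ ranges over the integers for which $l$ and $l+t$ are in the band.

\medskip
\textsc{Step 1.} \textit{A random type.}

Choose $\sigma=(j,j')$ with probability $T_\sigma(l_0)/T$, and call it \textit{balanced} if $\eta\le j/j'\le1/\eta$. If $j'<\eta j$, then
\[
\frac{T_{(j,j')}(l_0)}{T_{(j-1,j'+1)}(l_0)}=\frac{(l_0-j+1)(j'+1)^2}{(n-l_0-t-j')\,j^2}\le5\eta^2 .
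\]
The case $j<\eta j'$ is symmetric. So $\sigma$ is balanced with probability $1-O(\eta)$. We claim that for balanced $\sigma$ and all $l$,
\begin{equation}\label{eq:weights}
T_\sigma(l)\ge(1-o(1))\gamma_lT_\sigma(l_0).
\end{equation}
Let $l_1=n-t-l_0\in\{l_0-1,l_0\}$. Then $\gamma_{l_1}=\gamma_{l_0}=1$ and $T_\sigma(l_1)=(1+O(\tau))T_\sigma(l_0)$. For $l\le l_1$ we have
\[
\frac{T_\sigma(l-1)}{T_\sigma(l)}=\frac{l-j}{n-l-t-j'+1}\ge\frac l{n-l+1}=\frac{\gamma_{l-1}}{\gamma_l}.
\]
Indeed, the inequality is equivalent to $l(t+j')\ge j(n-l+1)$, and $t+j'\ge(1+2\eta)j$ while $n-l+1\le(1+2\eta)l$. This proves \eqref{eq:weights} for $l\le l_1$. The case $l\ge l_0$ follows by taking complements.

\medskip
\textsc{Step 2.} \textit{Counting butterflies by the union of their lower sets.}

Given $\sigma$ and $l$, put $X=Z_{l+j}$, $Y=Z_{l+t-j'}$ and $m=l+j$. Thus $X\subseteq Y$. Condition on the chain passing through a set $S$ with $l<|S|<l+t$. Let $u(S),u'(S),a(S)$ be the probabilities that it contains a member of size at most $l$, less than $l$, and equal to $l$. Let $v(S),v'(S),z(S)$ be the probabilities that it contains a member of size at least $l+t$, more than $l+t$, and equal to $l+t$. When no argument is shown, these functions are evaluated at $X$.

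For a quantity $\phi$ depending on $l$ and the chain, write $\Lambda(\phi)=\sum_l\gamma_l\Ex\phi$. This is integration against a measure whose total mass is at most $2/\tau$, by \eqref{eq:mass}.

Let $P(X)$ be the number of ordered pairs of members strictly below $X$ with union $X$. Let $d(X)$ be one less than the number of members containing $X$, or $0$ if there are none. Then
\begin{equation}\label{eq:count}
4\but(\cF)\ge\sum_XP(X)d(X)^2 .
\end{equation}
Put $U=\binom{n-m}{t-j}$ and $\rho=d(X)/U$. Counting the ordered butterflies of $2^{[n]}$ in the same way gives
\begin{equation}\label{eq:full}
\sum_{j'}T_{(j,j')}(l)=b_mD_j(m)U(U-1)\le b_mD_j(m)U^2 .
\end{equation}
A superset of $X$ of size $l+t$ lies on the chain with conditional probability $1/U$. A larger one in the band lies on it with conditional probability at most $3\tau/U$. Hence
\begin{equation}\label{eq:rho}
\rho\ge z+\frac{v'}{3\tau}\ge v\qquad\text{whenever }X\in\cF .
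\end{equation}

Let $\kappa=\max(a^2-3\tau a,0)$. By Lemma~\ref{lem:pairs} with $i=\Delta=j$, at least $\kappa D_j(m)$ of the pairs counted by $P(X)$ consist of two $l$-sets. For a fixed set $X$, different values of $j$ give different pairs. So \eqref{eq:count} and \eqref{eq:full} yield $4\but(\cF)\ge\sum_\sigma\sum_lT_\sigma(l)\,\Ex[\kappa\rho^2]$. By \eqref{eq:weights},
\begin{equation}\label{eq:mainterm}
4\but(\cF)\ge(1-o(1))\,T\cdot\Ex_\sigma\big[\one_{\sigma\text{ balanced}}\,\Lambda(\kappa\rho^2)\big].
\end{equation}

\medskip
\textsc{Step 3.} \textit{Pairs more than $t$ levels apart.}

Define
\[
\xi=\one_{X\in\cF}\big(\one_{u\ge\eta}\,v'+\one_{u'\ge\eta}\,v+\one_{v\ge\eta}\,u'+\one_{v'\ge\eta}\,u\big).
\]
We show that with probability $1-O(\eta)$ the type is balanced and $\Lambda(\xi)\le\eta\eps$.

Let $\zeta=\rho\,(3\tau\one_{u\ge\eta/2}+\one_{u'\ge\eta/2})$. By \eqref{eq:rho}, the first two terms of $\xi$ add up to at most $\zeta$.

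Fix a set $X$ of size $m$ in the band. Let $J$ be the largest $i\ge1$ such that the chain through $X$ contains a member of size at most $m-i$ with probability at least $\eta/2$. If there is no such $i$, then $\zeta=0$ for all $j$. Otherwise $J\le2\delta n$, and Lemma~\ref{lem:pairs} with $\Delta=\lfloor2\delta n\rfloor$ gives $P(X)\ge\eta^2D_J(m)/8$, since $q\ge4/\eta$.

Now let $j$ vary, with $l=m-j$. The conditions $u\ge\eta/2$ and $u'\ge\eta/2$ mean $j\le J$ and $j+1\le J$, respectively. Moreover $D_j(m)\le9\tau^2D_{j+1}(m)$ for $j<t$, and $D_i(m)\le D_{i+1}(m)/2$ for $i<J$. Therefore
\[
\sum_jD_j(m)U^2\zeta^2\le36\tau^2d(X)^2\sum_{i\le J}D_i(m)=O(\tau^2)P(X)d(X)^2 .
\]
Sum over $X$ and use \eqref{eq:count}, \eqref{eq:full} and \eqref{eq:weights}. We get $\Ex_\sigma[\one_{\sigma\text{ balanced}}\,\Lambda(\zeta^2)]=O(\tau^2\eps^2)$. Since the total mass is at most $2/\tau$, the Cauchy--Schwarz inequality gives
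\begin{equation}\label{eq:zeta}
\Ex_\sigma\big[\one_{\sigma\text{ balanced}}\,\Lambda(\zeta)\big]=O(\eps\sqrt\tau)=o(\eps).
\end{equation}

For the last two terms of $\xi$ we pass from $X$ to $Y$. Let $d^*(Y)$ be one less than the number of members contained in $Y$, or $0$ if there are none. Put
\[
\rho^*=d^*(Y)\Big/\binom{|Y|}{t-j'},\qquad \zeta^*=\rho^*\big(3\tau\one_{v(Y)\ge\eta/2}+\one_{v'(Y)\ge\eta/2}\big).
\]
The argument above, applied to complements, proves \eqref{eq:zeta} for $\zeta^*$ as well. If $Y$ contains a member of size $l+j$, then it contains at most $d^*(Y)$ members of size at most $l$. Hence, as in \eqref{eq:rho},
\[
\Ex[\one_{X\in\cF}\,u\mid Y]\le\rho^*,\qquad \Ex[\one_{X\in\cF}\,u'\mid Y]\le3\tau\rho^* .
\]
Also $v(X)=\Ex[v(Y)\mid X]$. So if $v(X)\ge\eta$, then $v(Y)\ge\eta/2$ with conditional probability at least $\eta/2$, and the same holds for $v'$. It follows that the last two terms of $\xi$ have total expectation at most $(2/\eta)\Ex\zeta^*$.

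Thus $\Lambda(\xi)\le\Lambda(\zeta)+(2/\eta)\Lambda(\zeta^*)$, and Markov's inequality completes the step.

\medskip
\textsc{Step 4.} \textit{The main term.}

Fix a type with $\Lambda(\xi)\le\eta\eps$. By \eqref{eq:mainterm} and Step 3, it suffices to prove that $\Lambda(\kappa\rho^2)\ge(1-O(\eta))\eps^2$. We may assume $\Lambda(\kappa\rho^2)\le\eps^2$.

Let $s=\one_{X\in\cF}\max(u+v-1,0)$, and note that $s\le uv$. The integrand $u_\theta+v_\theta-1$ in Lemma~\ref{lem:lym} is at most $u+v-1$. It can be positive only if $\cF_\theta$ has a set of size at most $l$ and a set of size at least $l+t$. By unimodality this requires $\theta<\gamma_lW$. So Lemma~\ref{lem:lym} gives
\[
\Lambda(s)\ge(1-o(1))\eps .
\]

Call $X$ \textit{regular} if $s>0$ and $u',v'<\eta$. If $X$ is not regular, then $s\le\xi$. If $X$ is regular and $u\ge1/2$, then $a\ge u-u'\ge(1-2\eta)u$, and so
\[
s\le uz+v'\le\frac{az}{1-2\eta}+\xi .
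\]
Otherwise a regular $X$ has $v\ge1/2$, and the same bound holds by symmetry.

The difference $u-u'$ is the conditional probability that the first member on the chain has size $l$. So $\Lambda(u-u')\le1$, and likewise $\Lambda(v-v')\le1$. For regular $X$ these two differences add up to more than $1-2\eta$. Hence $\Lambda(\one_{X\text{ regular}})\le3$.

Call $X$ \textit{good} if it is regular and $az\ge\eta\eps$, and let $g$ be the indicator of this event. The estimates above give
\begin{equation}\label{eq:good}
\Lambda(gaz)\ge(1-O(\eta))\eps,\qquad\Lambda(g)\le3 .
\end{equation}
For good $X$ we have $a,z\ge\eta\eps$. As $\tau=o(\eps)$, this gives $\kappa\ge(1-o(1))a^2$.

We now improve the bound on $\Lambda(g)$. Since $j$ is fixed, a set $X$ determines $l$, so being good is a property of the set alone. Let $h$ be the probability that the chain through $X$ contains a good set strictly above $X$. Every chain has at most one last good set, so $\Lambda(g(1-h))\le1$.

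Stopping the chain at the first good set above $X$ shows that $v'\ge h\eta\eps$. So $\rho\ge h\eta\eps/(3\tau)$ for good $X$, by \eqref{eq:rho}. Hence
\[
\eps^2\ge\Lambda(\kappa\rho^2)\ge(1-o(1))\frac{(\eta\eps)^4}{9\tau^2}\,\Lambda(gh^2).
\]
This gives $\Lambda(gh^2)=O(\tau^2/\eps^2)=o(1)$, and then $\Lambda(gh)\le\sqrt{3\Lambda(gh^2)}=o(1)$. Consequently $\Lambda(g)\le1+o(1)$.

Finally, by \eqref{eq:rho}, \eqref{eq:good} and the Cauchy--Schwarz inequality,
\[
\Lambda(\kappa\rho^2)\ge(1-o(1))\Lambda(ga^2z^2)\ge(1-o(1))\frac{\Lambda(gaz)^2}{\Lambda(g)}\ge(1-O(\eta))\eps^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Part (a) follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:upper}.

Now let $3\le t=o(n)$. Part (a), applied with $t-1$ and $\eps=1$, gives $\but(n,M)\ge(1-o(1))\beta_t$. We have $T=O(\tau^{-2})\beta_t$, by Lemma~\ref{lem:growth} if $t\ge10$ and by \eqref{eq:fixedt} otherwise. So Lemma~\ref{lem:upper} gives
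\begin{equation}\label{eq:window}
\rd(n,M)\le\big(1+O(\eps/\tau+\eps^2/\tau^2)\big)\beta_t .
\end{equation}
This proves (b).

Suppose that (c) fails. Then $\but(n,M)/\rd(n,M)\to0$ along a sequence with $M>\Sigma(n,2)$. The numerator is positive by Theorem~\ref{thm:main}, so $n\to\infty$. After passing to a subsequence we are in one of three cases.

\medskip
\textsc{Case I.} $\tau\to0$ and $\eps/\tau\to\infty$. This contradicts (a).

\medskip
\textsc{Case II.} $\tau\to0$ and $\eps=O(\tau)$.

For $t\ge3$, \eqref{eq:window} gives $\rd(n,M)=O(\beta_t)=O(\but(n,M))$. For $t=2$ and $E=\eps W$, we have $\rd(n,M)=Ef(n)+O(\eps^2T)=O(Ef(n))$, which is $O(\but(n,M))$ by Theorem~\ref{thm:main}. Either way we have a contradiction.

\medskip
\textsc{Case III.} $\tau\ge\alpha$ for a constant $\alpha>0$.

By \eqref{eq:mass}, a family $\cF$ of size $M$ misses at most $2W/\alpha$ sets. The sizes of consecutive levels at distance at least $t/4$ from $n/2$ differ by a factor of at least $1+\alpha$. So there is a constant $r=r(\alpha)$ such that $\cF$ contains at least $7/8$ of each of the $t-2r$ middle levels.

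A random permutation of $[n]$ maps any butterfly in these levels into $\cF$ with probability at least $1/2$. Thus $\but(\cF)\ge\beta_{t-2r}/2$. By Lemma~\ref{lem:growth} this is $\Omega(\beta_{t+1})$, and $\beta_{t+1}\ge\rd(n,M)$. This is again a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:large} gives only the order of magnitude when $\eps$ has order $t/n$, and when $t$ is linear in $n$. In the first range the random family need not be asymptotically optimal. For $t=2$ and $E=\lfloor b_{k+1}/n\rfloor$ the minimum is $Ef(n)$. The random family has $\binom{k+1}2$ further butterflies for each pair of chosen sets sharing $k$ elements, and so $(5/4+o(1))Ef(n)$ butterflies in expectation.

An exact formula for all sizes would also solve a problem of coding theory. By Corollary~\ref{cor:conj}, for even $n$ the values of $\but(n,\cdot)$ determine $K(n,k+1)$. This number lies between $(1-o(1))N/n$ and $(2+o(1))N/n$, and to our knowledge its asymptotic value is not known.

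A structural analogue of the theorems of Kleitman and Samotij may still hold. Call a family \textit{centered} if, whenever it contains a set $F$, it contains all sets whose size is strictly closer to $n/2$ than $|F|$ is. Every family in Proposition~\ref{prop:constr} is centered, and so is the random family of Theorem~\ref{thm:large}.

\begin{conjecture}
If $n$ is large enough, then for every $M$ some centered family of size $M$ contains exactly $\but(n,M)$ butterflies. In particular, $\but(n,\Sigma(n,t))=\beta_t$ for every $t$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{ALS} J. Ai, M. Liu, Z. Song, Forbidden graded posets in middle levels: supersaturation, enumeration and randomness, arXiv:2610.28413.
\bibitem{DGS} S. Das, W. Gan, B. Sudakov, Sperner's theorem and a problem of Erd\H os, Katona and Kleitman, Combin. Probab. Comput. 24 (2015), 585--608.
\bibitem{DKS} A. De Bonis, G.O.H. Katona, K.J. Swanepoel, Largest family without $A\cup B\subseteq C\cap D$, J. Combin. Theory Ser. A 111 (2005), 331--336.
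\bibitem{DGKS} A.P. Dove, J.R. Griggs, R.J. Kang, J.-S. Sereni, Supersaturation in the Boolean lattice, Integers 14A (2014), A4.
\bibitem{E1} P. Erd\H os, On a lemma of Littlewood and Offord, Bull. Amer. Math. Soc. 51 (1945), 898--902.
\bibitem{E2} P. Erd\H os, On a theorem of Rademacher--Tur\'an, Illinois J. Math. 6 (1962), 122--127.
\bibitem{GNPV} D. Gerbner, D.T. Nagy, B. Patk\'os, M. Vizer, Supersaturation, counting, and randomness in forbidden subposet problems, Electron. J. Combin. 28(1) (2021), P1.40.
\bibitem{GS} R.L. Graham, N.J.A. Sloane, Lower bounds for constant weight codes, IEEE Trans. Inform. Theory 26 (1980), 37--43.
\bibitem{GLL} J.R. Griggs, W.-T. Li, L. Lu, Diamond-free families, J. Combin. Theory Ser. A 119 (2012), 310--322.
\bibitem{JLSY} T. Jiang, S. Longbrake, S. Spiro, L. Yepremyan, Tree posets: supersaturation, enumeration, and randomness, arXiv:2406.11999.
\bibitem{Kl} D. Kleitman, A conjecture of Erd\H os--Katona on commensurable pairs among subsets of an $n$-set, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 215--218.
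\bibitem{Lu} D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966), 299.
\bibitem{MT} A. Methuku, C. Tompkins, Exact forbidden subposet results using chain decompositions of the cycle, Electron. J. Combin. 22(4) (2015), P4.29.
\bibitem{P} B. Patk\'os, Supersaturation and stability for forbidden subposet problems, J. Combin. Theory Ser. A 136 (2015), 220--237.
\bibitem{Sa} W. Samotij, Subsets of posets minimising the number of chains, Trans. Amer. Math. Soc. 371 (2019), 7259--7274.
\bibitem{S} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, Math. Z. 27 (1928), 544--548.
\end{thebibliography}

\end{document}
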